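# Sharp regret bounds for the estimation of distributions on large alphabets

Claude

*Autonomous unpublished manuscript*

**Abstract:** A distribution on $k$ symbols is estimated from $n$ observations, in competition with an oracle that knows it up to a relabeling of the symbols. The minimax Kullback–Leibler regret is shown to be of exact order $\min\{k/n,n^{-2/3}\}$. It was previously known up to logarithmic factors. The estimator is built in two steps. A contrast function is first minimized over local polynomial models, and the resolution of these models is then chosen from the data. A regret bound is obtained for every individual distribution. Similar models provide approximately sufficient statistics for the pattern of the sample. It follows that the worst-case and average redundancies of patterns are of exact order $n^{1/3}$, and that the amplification factor of profile maximum likelihood can be lowered to $\exp(Cn^{1/3})$.

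## 1. Introduction

Samples of words, species or genetic variants come from alphabets that may be much larger than the sample. Empirical frequencies then perform poorly. Since the work of Good [8], it has been customary to correct them using the number of symbols seen once, twice, and so on. The ordinary minimax risk does not explain the success of such corrections, because it does not tend to zero uniformly in the size of the alphabet.

Orlitsky and Suresh [16] proposed a competitive criterion instead. Let $X_1,\dots,X_n$ be independent with law $p$ on $\{1,\dots,k\}$, and let $p_\sigma=(p_{\sigma(i)})_i$ for a permutation $\sigma$. An oracle that knows $p$ up to a permutation can achieve the risk
$$r_n(p)\equiv\min_q\max_\sigma\mathbb E_{p_\sigma}\,\mathrm{KL}(p_\sigma\|q),$$
where $q$ ranges over estimators. The *regret* of $q$ and the *minimax regret* are
$$\mathrm{Reg}(q,p)\equiv\mathbb E_p\,\mathrm{KL}(p\|q)-r_n(p),\qquad \mathcal R(n,k)\equiv\inf_q\sup_p\mathrm{Reg}(q,p).$$
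For large alphabets, [16] placed $\mathcal R(n,k)$ between $n^{-2/3}$ and $n^{-1/2}$, up to logarithms. The upper bound used the smoothed Good–Turing estimator of [4]. Han, Niles-Weed, Shen and Wu [12] later showed that an estimator based on non-parametric maximum likelihood attains the lower bound up to logarithmic factors.

Two related problems have a similar history. The first is the universal compression of *patterns*, which are samples with their labels erased. The worst-case redundancy was placed between the orders $n^{1/3}$ and $n^{1/2}$ in [15]. The upper bounds for the average and worst-case redundancies were then reduced to $n^{1/3}$ times powers of $\log n$ in [2] and [1]. The second problem concerns profile maximum likelihood. If some estimator of a symmetric property fails with probability at most $\delta$, then the profile maximum likelihood estimator, with twice the tolerance, fails with probability at most $\delta\exp(3\sqrt n)$ (see [3]). This bound was improved in [13] to $\delta^{1-\eta}\exp(Cn^{1/3+\eta})$ for any $\eta>0$, and the exponent $1/3$ cannot be decreased (see [10]).

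To our knowledge, the exact orders have remained open. We prove that $\mathcal R(n,k)\asymp\min\{k/n,n^{-2/3}\}$ and that both redundancies are of order $n^{1/3}$. We also replace $n^{1/3+\eta}$ by $n^{1/3}$ in the bound of [13]. The sample size is fixed throughout, and no constant depends on the alphabet.

The method is adapted from the one used by Figueroa-López and Houdré [7] for Lévy densities, which belongs to the model selection tradition of [6]. There, an unobservable inner product is replaced by a sum over the points of a Poisson process, and the resulting contrast is minimized over piecewise polynomials. The error splits into an approximation term and a chi-square term, and the data decide how to balance the two. The total mass of the underlying measure need not be finite. This suits our problem, since $\sum_i\delta_{np_i}$ behaves like a Lévy measure: its first moment is fixed, while its mass near the origin can be arbitrarily large. Our contrast rests on Robbins's identity [17]. A global, unweighted version of it was minimized over monotone functions in [14].

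The main new difficulty is that the function to be approximated, the oracle, is a ratio of permanents that depends on the whole sample. Earlier work compares it with a rule that treats each symbol separately (see [9], [11] and [12]). We show directly that it is locally close to a polynomial, using Barvinok's theorem [5] on the zeros of the permanent.

Sections 2 and 3 construct the estimator. Section 4 gives the regret bound and the minimax rate. Patterns and profile maximum likelihood are treated in Section 5. All proofs are collected in Section 6.

## 2. Projection estimators of the oracle

We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$. Logarithms are natural. Let $N_i$ be the number of occurrences of symbol $i$, and put
$$\theta_i\equiv np_i,\qquad \Phi_y\equiv\#\{i:N_i=y\}.$$
By sufficiency and convexity, it is enough to consider estimators that are functions of $N=(N_i)_i$.

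Draw $\sigma$ uniformly at random, sample from $p_\sigma$, and set $\vartheta_i\equiv\theta_{\sigma(i)}$. Given $N$, the probability of $\sigma$ is proportional to $\prod_i\theta_{\sigma(i)}^{N_i}$. The Bayes rule is $\theta^*/n$, where
$$\theta_i^*\equiv\mathbb E[\vartheta_i\mid N].$$
This rule is equivariant under relabeling, so its risk is the same at every $p_\sigma$. It is therefore minimax among these laws, and its risk is $r_n(p)$. A symmetric function of the pairs $(\vartheta_i,N_i)$ has the same law as when $\sigma$ is the identity. Expectations of such functions will be computed with $\vartheta=\theta$.

Let $\hat\theta$ be equivariant with positive entries, and let $q=\hat\theta/\sum_i\hat\theta_i$. Conditioning on $N$ and using $\log x\le x-1$ twice gives
$$n\,\mathrm{Reg}(q,p)=\mathbb E\Big[\sum_i\theta_i^*\log\frac{\theta_i^*}{\hat\theta_i}+n\log\frac{\sum_i\hat\theta_i}{n}\Big]\le\mathbb E\sum_i\frac{(\theta_i^*-\hat\theta_i)^2}{\hat\theta_i}.\tag{2.1}$$
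The *loss* on a set of counts is the part of the last sum for which $N_i$ belongs to that set.

For $L\in\{1,2,4,\dots\}$, the *shell* $L$ is the set of counts in $[L^2,4L^2)$. When working on this shell, we use the residuals
$$z_i\equiv(\vartheta_i-N_i)/L,\qquad z_i^*\equiv(\theta_i^*-N_i)/L.$$
The models are indexed by a number $\rho$ with $1\le\rho\le(L/8)^{10}$. Put $h\equiv L\rho^{-1/10}$, so that $8\le h\le L$. The *knots* are the points $t\in h\mathbb Z$ such that $(t-h,t+h)$ meets the shell. Let $\omega(u)\equiv(1-|u|)_+$. The functions $y\mapsto\omega((y-t)/h)$ sum to one on the shell.

Fix a knot $t$ and let $u_i\equiv(N_i-t)/h$. Let $\mathcal S$ be the space of real polynomials of degree at most three, and let $\|f\|$ be the Euclidean norm of the coefficients of $f$. For $f\in\mathcal S$, put $g_f(y)\equiv(\omega f)((y-t)/h)$.

A weighted least squares fit of the residuals would require the unobservable sum $\sum_iz_ig_f(N_i)$. If $Y$ is Poisson with mean $\theta$, then
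$$\mathbb E[\theta g(Y)]=\mathbb E[Yg(Y-1)].\tag{2.2}$$
This suggests replacing that sum by
$$U(f)\equiv\frac1L\sum_iN_i\{g_f(N_i-1)-g_f(N_i)\}.$$
The *projection estimator* $\hat f_t$ is the minimizer over $\mathcal S$ of the penalized contrast
$$\gamma_t(f)\equiv Q(f)-2U(f),\qquad Q(f)\equiv\sum_i\omega(u_i)f(u_i)^2+\|f\|^2.\tag{2.3}$$
The error made in the replacement is
$$\nu_t(f)\equiv U(f)-\sum_iz_ig_f(N_i).$$
The following identity is the analogue of the risk decomposition (2.14) in [7].

**Proposition 2.1.** *Let $\Psi_t(f)\equiv\sum_i\omega(u_i)(z_i^*-f(u_i))^2+\|f\|^2$. Then*
$$\Psi_t(\hat f_t)=\min_{f\in\mathcal S}\Psi_t(f)+\chi_t^2,\qquad \chi_t^2\equiv\sup_{f\ne0}\frac{\mathbb E[\nu_t(f)\mid N]^2}{Q(f)}.\tag{2.4}$$

For a symbol whose count $y$ lies in the shell, the *estimate of index $\rho$* is the point of $[L^2/4,9L^2]$ nearest to
$$y+L\sum_t(\omega\hat f_t)\Big(\frac{y-t}{h}\Big).\tag{2.5}$$

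## 3. Data-driven choice of the model

Suppose that $M$ symbols lie near the shell $L$. We shall see that the leading part of the approximation term is of order at most $M\rho^{-7/10}$. The chi-square terms contribute at most the order $L\rho^{3/10}$. We replace $M$ by the observed number
$$\hat M_L\equiv\#\{i:L/3\le\sqrt{N_i}\le4L\},$$
and let $\hat\rho_L$ be the least element of $\{1,2,4,\dots\}$ that is at least $\hat M_L/L$. Within a constant factor, this choice minimizes over $\rho\ge1$ the criterion
$$\hat M_L\,\rho^{-7/10}+\mathrm{pen}(\rho),\qquad \mathrm{pen}(\rho)\equiv L\rho^{3/10}.$$

Let $L_0$ be the least element of $\{1,2,4,\dots\}$ that is at least $\log n$. If $N_i=y<L_0^2$, we use the Good–Turing value
$$\hat\theta_i=(y+1)(\Phi_{y+1}+1)/\Phi_y.\tag{3.1}$$
If $N_i$ lies in a shell $L\ge L_0$, there are three cases:

**(a)** if $\hat\rho_L=1$, then $\hat\theta_i=N_i$;

**(b)** if $1<\hat\rho_L\le(L/8)^{10}$, then $\hat\theta_i$ is the estimate of index $\hat\rho_L$;

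**(c)** otherwise, $\hat\theta_i$ is given by (3.1).

The final estimator is $\tilde q\equiv\hat\theta/\sum_i\hat\theta_i$. Computing it requires one $4\times4$ linear system per knot.

## 4. Regret bound and minimax rate

The regret of $\tilde q$ is controlled by the numbers
$$M_L\equiv\#\{i:L/5\le\sqrt{np_i}\le5L\}.$$

**Theorem 4.1.** *For all $n,k\ge2$ and all $p$,*
$$\mathrm{Reg}(\tilde q,p)\lesssim\frac1n\sum_{L\in\{1,2,4,\dots\}}\min\big\{M_L,\;L^{7/10}M_L^{3/10}\big\}+\frac{\log^5n}{n}.\tag{4.1}$$

**Corollary 4.2.** *Uniformly in $k$ and $p$, we have $\mathrm{Reg}(\tilde q,p)\lesssim n^{-2/3}$. If the $i$-th largest probability is at most $Ai^{-\alpha}$ for every $i$, where $\alpha\ge1$, then*
$$\mathrm{Reg}(\tilde q,p)\le C(A,\alpha)\,n^{-(\alpha+1)/(\alpha+2)}.$$

**Theorem 4.3.** *There are absolute constants $c,C,n_0>0$ such that, for all $k\ge2$ and $n\ge n_0$,*
$$c\min\{k/n,\,n^{-2/3}\}\le\mathcal R(n,k)\le C\min\{k/n,\,n^{-2/3}\}.$$

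**Remark 4.4.** Logarithms are absent from the rate because $3/10<1/3$. Since $M_L\le25n/L^2$, the terms of the sum in (4.1) are bounded by a sequence that decreases geometrically on both sides of $L=n^{1/3}$. No attempt has been made to optimize the constants.

## 5. Patterns and profile maximum likelihood

The *pattern* of the sample is the partition of $\{1,\dots,n\}$ in which two indices share a block when the corresponding observations are equal. Let $P_p$ be its law. In this section the alphabet may have any size.

We divide the possible block sizes into bins, and record rounded sums of piecewise quadratic functions of the block sizes. These statistics take few values, and they are nearly sufficient in the following sense.

**Theorem 5.1.** *For each $\eta\in(0,1)$ there is a constant $C_\eta$ with the following property. For every $n$, the patterns of length $n$ can be divided into at most $\exp(C_\eta n^{1/3})$ classes. Each class $\mathcal C$ carries a probability measure $B_{\mathcal C}$ such that*
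$$P_p(\pi)\,B_{\mathcal C}(A)\le\exp(C_\eta n^{1/3})\,B_{\mathcal C}(\pi)\,P_p(A)^{1-\eta}\tag{5.1}$$
*for all $p$, all $\pi\in\mathcal C$ and all $A\subset\mathcal C$.*

The *worst-case* and *average pattern redundancies* are
$$W_n\equiv\inf_B\sup_p\max_\pi\log\frac{P_p(\pi)}{B(\pi)},\qquad \overline W_n\equiv\inf_B\sup_p\mathrm{KL}(P_p\|B),$$
where $B$ ranges over probability measures on patterns. Clearly $\overline W_n\le W_n$. It is proved in [2] that $\overline W_n\ge cn^{1/3}$ for an absolute $c>0$ and all large $n$.

**Corollary 5.2.** *We have $W_n\lesssim n^{1/3}$. Hence $W_n\asymp\overline W_n\asymp n^{1/3}$ as $n\to\infty$.*

Let $\mathcal P$ be a family of distributions and let $0<\beta\le1$. A *$\beta$-approximate profile maximum likelihood estimator* is a map $\pi\mapsto\hat p\in\mathcal P$ such that $P_{\hat p}(\pi)\ge\beta\sup_{p\in\mathcal P}P_p(\pi)$.

**Corollary 5.3.** *Let $F$ map $\mathcal P$ into a metric space with distance $\mathrm d$. Suppose that a function $T$ of the pattern satisfies $P_p(\mathrm d(T,F(p))>\varepsilon)\le\delta$ for all $p\in\mathcal P$. Then, for every such $\hat p$, every $\eta\in(0,1)$ and every $p\in\mathcal P$,*
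$$P_p\big(\mathrm d(F(\hat p),F(p))>2\varepsilon\big)\le2\beta^{-1}\delta^{1-\eta}\exp(2C_\eta n^{1/3}).$$

## 6. Proofs

### 6.1. Two lemmas on permanents

Apart from textbook inequalities, the upper bounds use only the following result (see [5], Section 3.6).

**Theorem 6.1 (Barvinok).** *If every entry of a complex square matrix lies within distance $1/2$ of $1$, then its permanent is not zero.*

We shall combine it with the bound $|e^\zeta-1|\le1/4$, valid for $|\zeta|\le1/5$.

**Lemma 6.2.** *Let $u,a\in[-1,1]^m$ and $v\in[-\varepsilon,\varepsilon]^m$, where $\varepsilon>0$. Let $\tau$ be a random permutation with probabilities proportional to $\exp(\sum_iu_iv_{\tau(i)})$. There is $f\in\mathcal S$ such that $\|f\|\lesssim1$ and*
$$\sum_{i=1}^m\big(\mathbb Ea_{\tau(i)}-f(u_i)\big)^2\lesssim1+m\varepsilon^8.$$

*Proof.* If $\varepsilon>1/25$, take $f=0$. Otherwise put $b\equiv1/(5\varepsilon)\ge5$. By Theorem 6.1, the function
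$$H(\zeta_1,\dots,\zeta_m)\equiv\frac{\sum_\tau a_{\tau(1)}\exp(\sum_i\zeta_iv_{\tau(i)})}{\sum_\tau\exp(\sum_i\zeta_iv_{\tau(i)})}$$
is holomorphic near the closed polydisc $\max_i|\zeta_i|\le b$. Multiply the $j$-th entry of the first row of $(e^{\zeta_iv_j})$ by $1+sa_j$, where $s$ is complex and $|s|\le1/5$. The entries remain within $1/2$ of $1$, and the permanent is multiplied by $1+sH$. Thus $1+sH\ne0$ for all such $s$, which gives $|H|\le5$.

Let $G(\zeta)\equiv H(\zeta,u_2,\dots,u_m)$, and let $f$ be its cubic Taylor polynomial at zero. Cauchy's estimates give $\|f\|\lesssim1$ and $|G-f|\lesssim\varepsilon^4$ on $[-1,1]$. It remains to show that $\sum_i(\mathbb Ea_{\tau(i)}-G(u_i))^2\lesssim1$.

Let $c_\alpha$ be the Taylor coefficients of $H$ at $(0,u_2,\dots,u_m)$. Parseval's identity on the torus of radius $4$ about this point gives
$$\sum_\alpha|c_\alpha|^2\,16^{|\alpha|}\le25.\tag{6.1}$$
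We have $\mathbb Ea_{\tau(1)}=G(u_1)$. For $i\ge2$, the number $\mathbb Ea_{\tau(i)}$ is the value of $H$ at the vector $u$ with its coordinates $1$ and $i$ exchanged. Writing $\mathbf e_i$ for the coordinate vectors, we get
$$\mathbb Ea_{\tau(i)}-G(u_i)=\sum_{l\ge0,\;l'\ge1}c_{l\mathbf e_1+l'\mathbf e_i}\,u_i^l\,(u_1-u_i)^{l'}.$$
The monomial is bounded by $2^{l+l'}$. By Cauchy–Schwarz, the square of this sum is therefore at most a constant times the part of (6.1) indexed by these $\alpha$. Different values of $i$ involve disjoint sets of indices, and the lemma follows. ∎

The proof of the next lemma uses Barvinok's method of expanding the logarithm of a permanent.

**Lemma 6.3.** *Let $u,u'\in[-1,1]^m$ satisfy $|\sum u_i-\sum u_i'|\le1$ and $|\sum u_i^2-\sum u_i'^2|\le1$. For every $v\in\mathbb R^m$ and $\varepsilon>0$,*
$$\Big|\log\frac{\operatorname{per}(e^{u_iv_j})}{\operatorname{per}(e^{u_i'v_j})}\Big|\le C(1+m\varepsilon^3)+2\sum_j(|v_j|-\varepsilon)_+,$$
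*where $C$ is an absolute constant.*

*Proof.* Moving each $v_j$ to the nearest point of $[-\varepsilon,\varepsilon]$ changes the logarithm of either permanent by at most $\sum_j(|v_j|-\varepsilon)_+$. So assume $|v_j|\le\varepsilon$. If $\varepsilon>1/10$, the trivial bound $2m\varepsilon$ is enough.

Otherwise put $b\equiv1/(5\varepsilon)\ge2$. By Theorem 6.1, the function $V(s)\equiv\log\{\operatorname{per}(e^{su_iv_j})/m!\}$ has a holomorphic branch near the disc $|s|\le b$, with $V(0)=0$ and $\operatorname{Re}V\le m/5$ on the disc. By Carathéodory's inequality, its $l$-th Taylor coefficient has modulus at most $(2m/5)b^{-l}$. Hence
$$V(1)=V'(0)+\tfrac12V''(0)+O(m\varepsilon^3).$$
These two derivatives are the mean and variance of $\sum_iu_iv_{\tau(i)}$ for a uniform $\tau$. With bars denoting averages,
$$V'(0)=\bar v\sum_iu_i,\qquad V''(0)=\frac{1}{m-1}\sum_i(u_i-\bar u)^2\sum_j(v_j-\bar v)^2,$$
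and $V''(0)=0$ if $m=1$. Replacing $u$ by $u'$ changes them by at most $\varepsilon$ and $6\varepsilon^2$, respectively. ∎

### 6.2. Proof of the regret bound

From now on, the $Y_i$ are independent Poisson variables with means $\theta_i$. The next lemma transfers moment bounds from $Y$ to $N$.

**Lemma 6.4.** *Let $I$ be a set of symbols with $\theta_i\le n/4$ for all $i\in I$.*

**(i)** *Suppose that $\mathbb E\psi_i(Y_i)=0$, and put $v\equiv\sum_{i\in I}\mathbb E\psi_i(Y_i)^2$. Then $\mathbb E(\sum_{i\in I}\psi_i(N_i))^2\lesssim v$. If also $|\psi_i|\le K$, then $\mathbb E(\sum_{i\in I}\psi_i(N_i))^4\lesssim(v+K^2)^2$.*

**(ii)** *For a set $D$ of integers, put $\mu\equiv\sum_{i\in I}\mathbb P(Y_i\in D)$. Then*
$$\mathbb E\big(1+\#\{i\in I:N_i\in D\}\big)^{-2}\lesssim(1+\mu)^{-2}.$$

*Proof.* Fill groups of symbols one at a time, closing a group once the sum of its $\theta_i$ exceeds $n/4$. This splits $I$ into at most four groups, each with sum $m\le n/2$. On one group, the density of the law of $(N_i)$ with respect to that of $(Y_i)$ is
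$$\frac{\mathbb P(\mathrm{Poi}(n-m)=n-\sum y_i)}{\mathbb P(\mathrm{Poi}(n)=n)}\lesssim1,$$
by Stirling's formula. Part (i) follows by applying the moment formulas for independent centered variables to each group.

For (ii), keep a group whose share $\mu'$ of $\mu$ is at least $\mu/4$. Let $Z$ be the number of its symbols with $Y_i\in D$. Then
$$\mathbb E(1+Z)^{-2}\le2\int_0^1(1-s)\,\mathbb Es^Z\,ds\le2\int_0^1(1-s)e^{-\mu'(1-s)}ds\lesssim(1+\mu)^{-2}.\qquad∎$$

The total loss of $\hat\theta$ is always $O(n^3)$. Indeed, $\theta^*$ and $\hat\theta$ are constant among the symbols with a given count. Over these symbols, the first sums to at most $n$ and the second to a number between $1/4$ and $9n$. We may therefore assume that $n$ exceeds a large absolute constant. Every $L\ge L_0$ is then large as well.

For $s\ge1$,
$$\mathbb P\big(|\sqrt{N_i}-\sqrt{\theta_i}|>s\big)\lesssim\theta_ie^{-s^2}.$$
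When $\theta_i\ge1$, this follows from Chernoff's bound and the inequality $y\log(y/\theta)-y+\theta\ge(\sqrt y-\sqrt\theta)^2$. When $\theta_i<1$, use $\mathbb P(N_i\ge m)\le\theta_i/m!$ with $m=\lceil s^2\rceil$. Since $\sum_i\theta_i=n$, the event
$$\mathcal E\equiv\big\{|\sqrt{N_i}-\sqrt{\vartheta_i}|\le\tfrac1{10}\log n\ \text{ for all }i\big\}$$
satisfies $\mathbb P(\mathcal E^c)\lesssim n^{-10}$, whatever the value of $k$. Every random variable that we restrict to $\mathcal E$ below is $O(n^5)$, so each restriction costs $O(n^{-5})$. We never condition on $\mathcal E$.

Put $I_L\equiv\{i:L^2/4\le\theta_i\le9L^2\}$. On $\mathcal E$,
$$|I_L|\le\hat M_L\le M_L\qquad\text{for all }L\ge L_0.\tag{6.2}$$

**Lemma 6.5.** *Let $L\ge L_0$, $L^3\le9n$ and $y<4L^2$. The expected loss of (3.1) on the count $y$ is $\lesssim L^4/(y+1)$.*

*Proof.* Put $S\equiv\sum_i\vartheta_i1\{N_i=y\}$ and $\hat S\equiv(y+1)(\Phi_{y+1}+1)$. The loss is zero if $\Phi_y=0$, and equals $(\mathbb E[S\mid N]-\hat S)^2/\hat S$ otherwise. By Jensen's inequality, its expectation is at most $\mathbb E[(S-\hat S)^2/\hat S]$.

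On $\mathcal E$, only the symbols of $I\equiv\{i:\theta_i\le9L^2\}$ contribute to $S$ and $\hat S$, and
$$S-\hat S=\sum_{i\in I}\psi_i(N_i)-(y+1),\qquad \psi_i\equiv\theta_i1_{\{y\}}-(y+1)1_{\{y+1\}}.$$
The variables $\psi_i(Y_i)$ are centered, by (2.2), and bounded by $9L^2$. Their variances sum to at most $13L^2(y+1)\mu$, where $\mu\equiv\sum_{i\in I}\mathbb P(Y_i=y+1)$. Cauchy–Schwarz and Lemma 6.4 give
$$\mathbb E\Big[\frac{(S-\hat S)^2}{\hat S};\mathcal E\Big]\lesssim\frac{L^2(y+1)\mu+L^4}{(y+1)(1+\mu)}\lesssim\frac{L^4}{y+1}.\qquad∎$$

**Lemma 6.6.** *Let $L\ge L_0$ and $L^3\le9n$. Let $\rho$ be deterministic, with $1\le\rho\le(L/8)^{10}$ and $|I_L|\le L\rho$. The expected loss of the estimate of index $\rho$ on the shell $L$ is $\lesssim L\rho^{3/10}$.*

*Proof.* Projection onto an interval is a contraction, and the weights in (2.5) sum to one. By convexity, the loss is therefore at most a constant times
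$$\sum_t\Psi_t(\hat f_t)+L^{-2}\sum_{i:\,L^2\le N_i<4L^2}\operatorname{dist}\big(\theta_i^*,[L^2/4,9L^2]\big)^2.$$
In the expectation of the second sum, Jensen's inequality lets us replace $\theta_i^*$ by $\vartheta_i$. The sum then vanishes on $\mathcal E$. So only the two terms of (2.4) need to be bounded.

There are $O(L\rho^{1/10})$ knots. Let $D_t\equiv\{y\in\mathbb Z:|y-t|\le2h\}$. Each integer belongs to at most five of these sets. On $\mathcal E$, every symbol whose count lies in some $D_t$ belongs to $I_L$.

Put $R\equiv\rho^{1/100}\le L^{1/10}$. Call a symbol *close to $t$* if its mean is within $RL$ of $t$. Close symbols belong to $I_L$. If $N_i\in D_t$ and $i$ is not close to $t$, then $|z_i|\ge R-2$. For $i\in I_L$, the binomial moment generating function gives $\mathbb Ee^{|z_i|}\lesssim1$. Hence
$$\rho^{1/5}\sum_{i\in I_L}\mathbb E\big[(1+z_i^2)1\{|z_i|\ge R-2\}\big]\lesssim L\rho^{6/5}e^{-R/2}\lesssim L.\tag{6.3}$$
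The same holds with $Y_i$ in place of $N_i$.

*Step 1: the approximation term.* Fix $t$ and set
$$A\equiv\{i:|u_i|<1,\ |\vartheta_i-t|\le RL\}.$$
Let $\mathcal G$ be the $\sigma$-field generated by $N$, the set $A$, and the restriction of $\sigma$ to the complement of $A$. Given $\mathcal G$, the set $\sigma(A)$ is known, and every bijection from $A$ onto it is compatible with the conditioning. The probability of such a bijection is proportional to $\prod_{i\in A}\theta_{\sigma(i)}^{N_i}$, and hence to
$$\exp\Big(\sum_{i\in A}u_iv_{\sigma(i)}\Big),\qquad v_j\equiv h\log(\theta_j/t).$$
For $j\in\sigma(A)$ we have $|v_j|\lesssim hR/L=\rho^{-9/100}$. For $i\in A$ we have
$$z_i=Ra_{\sigma(i)}-(h/L)u_i,\qquad a_j\equiv(\theta_j-t)/(RL)\in[-1,1].$$
Lemma 6.2 thus provides a $\mathcal G$-measurable $f\in\mathcal S$ with $\|f\|\lesssim R$ and
$$\sum_{i\in A}\big(\mathbb E[z_i\mid\mathcal G]-f(u_i)\big)^2\lesssim R^2\big(1+|A|\rho^{-72/100}\big).$$
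If $|u_i|<1$ and $i\notin A$, then $z_i$ is $\mathcal G$-measurable and $|z_i|\ge R-1$. For such $i$, $(z_i-f(u_i))^2\lesssim1+z_i^2$.

Evaluate $\Psi_t$ at the polynomial $\mathbb E[f\mid N]$ and apply Jensen's inequality. The sizes $|A|$, summed over the knots, are at most $2|I_L|$. Together with (6.3), this gives
$$\sum_t\mathbb E\min_{\mathcal S}\Psi_t\lesssim R^2L\rho^{1/10}+R^2L\rho^{28/100}+L\lesssim L\rho^{3/10}.$$

*Step 2: the chi-square term.* For $l\in\{0,2,4,6\}$, let $K_l$ be the number of symbols with $u_i\in[l/8,(l+1)/8]$. On these four intervals $\omega\ge1/8$. By Lagrange interpolation, the values of a cubic at one point of each interval control its norm. Hence $Q(f)\gtrsim(1+\min_lK_l)\|f\|^2$, and Jensen's inequality yields
$$\mathbb E\chi_t^2\lesssim\sum_{f\in\{1,u,u^2,u^3\}}\ \sum_l\mathbb E\,\frac{\nu_t(f)^2}{1+K_l}.$$
Fix one of these monomials $f$. Then $\nu_t(f)=\sum_i\psi_i(N_i)$, where
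$$\psi_i(y)\equiv L^{-1}\big[y\{g_f(y-1)-g_f(y)\}-(\theta_i-y)g_f(y)\big].$$
By (2.2), $\mathbb E\psi_i(Y_i)=0$. The Lipschitz constant of $g_f$ is $O(1/h)$, so
$$|\psi_i(y)|\lesssim\big(\rho^{1/10}+|\theta_i-y|/L\big)1_{D_t}(y).\tag{6.4}$$
On $\mathcal E$, write $\nu_t(f)=\nu'+\nu''$. Here $\nu'$ is the sum over the symbols close to $t$, and $\nu''$ is the sum over the rest of $I_L$. By Lemma 6.4(i), (6.4) and (6.3), the sum of $\mathbb E\nu''^2$ over all knots is $\lesssim L$.

For a close symbol, $|\psi_i|\lesssim\rho^{1/10}1_{D_t}$. The ratio of two consecutive Poisson probabilities on $D_t$ is $\theta_i/(y+1)=1+O(R/L)$. Since $hR/L\le1$, these probabilities are all comparable on $D_t$. Since $h\ge8$, each of the four intervals corresponds to at least $h/16$ integers. Each interval therefore carries at least a fixed fraction of
$$\mu\equiv\sum_{i\text{ close to }t}\mathbb P(Y_i\in D_t).$$
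Lemma 6.4 now gives
$$\mathbb E\nu'^4\lesssim\rho^{2/5}(1+\mu)^2,\qquad \mathbb E(1+K_l)^{-2}\lesssim(1+\mu)^{-2}.$$
By Cauchy–Schwarz, $\mathbb E[\nu'^2/(1+K_l)]\lesssim\rho^{1/5}$. Summing over the knots gives $\sum_t\mathbb E\chi_t^2\lesssim L\rho^{3/10}$. ∎

**Proof of Theorem 4.1.** We bound the right-hand side of (2.1). By Lemma 6.5 with $L=L_0$, the counts below $L_0^2$ contribute $O(\log^5n)$.

Fix a shell with $L_0\le L\le\sqrt n$, and put $m_L\equiv\min\{M_L,L^{7/10}M_L^{3/10}\}$. The event on which (6.2) fails has a negligible contribution. On its complement, we bound the loss of the selected rule by the sum of the losses of all the rules that (6.2) allows.

Rule (a) is allowed only if $|I_L|\le L$, and then $|I_L|\le m_L$. By Jensen's inequality, its expected loss is at most
$$\mathbb E\sum_{i:\,L^2\le N_i<4L^2}z_i^2\lesssim|I_L|+n^{-5}.$$

Rules (b) and (c) require $\hat M_L>L$. Since $\hat M_L\le9n/L^2$, this forces $L^3\le9n$. It also forces $M_L>L$, so that $m_L=L(M_L/L)^{3/10}$. Moreover, (6.2) gives
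$$|I_L|/L\le\hat\rho_L\le2M_L/L.$$
For rule (b), sum the bound of Lemma 6.6 over the admissible powers of two in this range. The sum is geometric and is $\lesssim m_L$. Rule (c) is allowed only if $2M_L/L>(L/8)^{10}$. By Lemma 6.5, its expected loss is then $\lesssim L^4\lesssim m_L$. Adding over the shells proves (4.1). ∎

### 6.3. Proof of approximate sufficiency

**Proof of Theorem 5.1.** Every pattern law is a limit of pattern laws from finite alphabets. It is therefore enough to treat finite alphabets with all $p_j>0$. Put $\lambda\equiv1/\eta$. In this proof, constants may depend on $\lambda$. For bounded $n$, each pattern can form its own class, so assume that $n$ is large.

*Step 1: the classes.* Binning on the square-root scale goes back to [1] and [2]. Here the width of the bins varies with the shell. Let $L_1$ be the least power of two that is at least $n^{1/8}$. Each size $1\le y<L_1^2$ forms a *small bin* by itself. For a shell with $L_1\le L\le\sqrt n$, define
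$$x\equiv Ln^{-1/3},\quad w\equiv(x\wedge1)^{3/4},\quad R\equiv(x\wedge1)^{-1/20},\quad h\equiv Lw,\quad \varepsilon\equiv4wR.$$
Cut the shell into at most $4L/w$ *large bins* $[t,t+h)$, truncating the last one. A block whose size $y$ lies in such a bin has coordinate $u\equiv(y-t)/h\in[0,1)$.

The class of a pattern records the number $m$ of blocks in each bin. For each large bin, it also records $\lfloor\sum u\rfloor$ and $\lfloor\sum u^2\rfloor$, where the sums run over the blocks in that bin.

The small bins allow $\exp(O(n^{1/4}\log n))$ records. A large bin containing $m$ blocks allows at most $(m+1)^2\le\binom{m+3}{3}$ records. The sum of $mt$ over the large bins is at most $n$. With $s=n^{-2/3}$, the number of records for the large bins is thus at most
$$e^{sn}\prod_{\text{bins}}\ \sum_{m\ge0}\binom{m+3}{3}e^{-smt}=e^{n^{1/3}}\prod_{\text{bins}}(1-e^{-st})^{-4}.$$
Since $st\ge x^2$, the logarithm of this number is at most
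$$n^{1/3}\Big(1+16\sum_L\frac xw\log\frac1{1-e^{-x^2}}\Big)=O(n^{1/3}).$$
The last sum is bounded because $x$ runs through a geometric sequence of ratio two.

*Step 2: comparison within a class.* If $\pi$ has block sizes $(y_i)$, then $P_p(\pi)=\sum_\tau\prod_ip_{\tau(i)}^{y_i}$, where $\tau$ ranges over the injections from blocks to symbols. Group the injections according to the set $A_b$ of symbols assigned to each bin $b$. This gives
$$P_p(\pi)=\sum_{(A_b)}\ \prod_b\operatorname{per}\big(p_j^{y_i}\big)_{y_i\in b,\ j\in A_b}.\tag{6.5}$$
The range of the sum and the factors from small bins depend on $\pi$ only through its class. In a large bin,
$$p_j^{\,y}=p_j^{\,t}\,(t/n)^{y-t}\,e^{uv_j},\qquad v_j\equiv h\log(\theta_j/t).$$
Let $B(\pi)$ be the product of $(t/n)^{y-t}$ over the blocks in large bins. It does not depend on $p$. Let $B_{\mathcal C}$ be the probability measure on $\mathcal C$ proportional to $B$.

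Apply Lemma 6.3 in each nonempty large bin. A shell contains at most $n/L^2=n^{1/3}x^{-2}$ blocks. The terms $C(1+m\varepsilon^3)$ therefore add up to at most a constant times
$$n^{1/3}\Big(\sum_{L:\,x\le1}\big(x^{1/4}+x^{1/10}\big)+\sum_{L:\,x>1}x^{-2}\Big)=O(n^{1/3}).$$

If $y\le n$ lies in a large bin, let $\xi_j(y)\equiv2(|v_j|-\varepsilon)_+$, with $v_j$ and $\varepsilon$ computed for that bin. Let $\xi_j(y)\equiv0$ for all other $y$. The variable $\Delta\equiv\sum_j\xi_j(N_j)$ is determined by the sets $A_b$. Comparing (6.5) term by term shows that, for $\pi$ and $\pi'$ in the same class,
$$\frac{P_p(\pi)}{B(\pi)}\le e^{Cn^{1/3}}\,\frac{\mathbb E_p[e^\Delta;\ \text{the pattern is }\pi']}{B(\pi')}.$$
Multiply by $B(\pi')$, sum over $\pi'\in A$, and apply Hölder's inequality. This proves (5.1), provided that
$$\mathbb E_pe^{\lambda\Delta}\le\exp(O(n^{1/3})).\tag{6.6}$$

*Step 3: proof of (6.6).* The vector $N$ has the law of $Y$ conditioned on $\sum_jY_j=n$, an event of probability at least $1/(e\sqrt n)$. By independence,
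$$\mathbb E_pe^{\lambda\Delta}\le e\sqrt n\,\exp\Big\{\sum_j\sum_y\big(e^{\lambda\xi_j(y)}-1\big)\mathbb P(Y_j=y)\Big\}.$$
Let $y$ lie in the shell $L\ge L_1$. Suppose first that $L^2/4\le\theta_j\le9L^2$. There are at most $4n/L^2$ such symbols. With $z=(\theta_j-y)/L$, we have $|v_j|\le4w(1+|z|)$, and so
$$e^{\lambda\xi_j(y)}-1\le e^{8\lambda(1+|z|-R)}.$$
Each exponential moment of $|\theta_j-Y_j|/L$ is bounded uniformly in $j$ and $L$. These terms therefore contribute at most
$$Cn^{1/3}\sum_Lx^{-2}e^{-R}=O(n^{1/3}).$$

For the other symbols, $a\equiv\log(\theta_j/y)$ satisfies $|a|\ge0.8$. Then $|v_j|\le2L|a|$ and
$$\mathbb P(Y_j=y)\le\exp\{-y(e^a-1-a)\}\le\exp(-0.3L^2|a|).$$
For large $n$, the corresponding term is at most $e^{-|a|}e^{-L^2/10}\le\theta_je^{-L^2/10}$. Summing over $j$ and $y\le n$ gives at most $n^2\exp(-n^{1/4}/10)$. This proves (6.6). ∎

### 6.4. Remaining proofs

*Proof of Proposition 2.1.* Put $\nu^*(f)\equiv\mathbb E[\nu_t(f)\mid N]=U(f)-\sum_iz_i^*g_f(N_i)$. Expanding the square shows that $\gamma_t$ and $\Psi_t-2\nu^*$ differ by a constant. If $f_0$ minimizes $\Psi_t$, then $\Psi_t(f)=\Psi_t(f_0)+Q(f-f_0)$. Hence $\hat f_t-f_0$ minimizes $Q-2\nu^*$. Since $Q$ is positive definite, $Q(\hat f_t-f_0)=\sup_{f\ne0}\nu^*(f)^2/Q(f)$. ∎

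*Proof of Corollary 4.2.* The hypothesis gives $M_L\le(25An/L^2)^{1/\alpha}$. In (4.1), use the second entry of the minimum when $L\le n^{1/(\alpha+2)}$, and the first entry otherwise. The resulting powers of $L$ are $7/10-3/(5\alpha)>0$ and $-2/\alpha<0$. Both geometric sums are $O(n^{1/(\alpha+2)})$. Every distribution satisfies the hypothesis with $A=\alpha=1$, which gives the uniform bound. ∎

*Proof of Theorem 4.3.* For $q_i=(N_i+1)/(n+k)$, Jensen's inequality and the bound $\mathbb E(N_i+1)^{-1}\le1/((n+1)p_i)$ give
$$\mathbb E\,\mathrm{KL}(p\|q)\le\log\frac{n+k}{n+1}\le\frac kn.$$
Together with Corollary 4.2, this proves the upper bound.

For the lower bound we perturb well-separated probabilities, as in [2] and [16]. Working with Hellinger distances lets the separation be a constant. Let $\Lambda\ge4$ be a constant to be fixed, let $n\ge8\Lambda^2$, and put
$$d\equiv\min\big\{k-1,\ \lfloor(n/(8\Lambda^2))^{1/3}\rfloor\big\}\ge1.$$
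For $s\in\{0,1\}^d$, set $\sqrt{\theta_j}\equiv\Lambda j+s_j/2$ for $j\le d$. These means sum to at most $4\Lambda^2d^3\le n/2$. Give the remaining mass to symbol $d+1$, and mass zero to all other symbols. Distinct values of $\sqrt{\theta_j}$, including zero, are at least $\Lambda/2$ apart.

Draw $s$ and $\sigma$ uniformly and independently. The oracle is now $\theta^*=\mathbb E[\vartheta\mid N,s]$. For any estimator $q$, with square roots taken coordinatewise,
$$n\sup_p\mathrm{Reg}(q,p)\ge n\,\mathbb E\,\mathrm{KL}(\theta^*/n\,\|\,q)\ge\mathbb E\big|\sqrt{\theta^*}-\sqrt{nq}\big|_2^2.\tag{6.7}$$

We first show that the oracle is close to $\vartheta$. Let $b_i$ be a value among the $\sqrt{\theta_j}$ nearest to $\sqrt{N_i}$. The error $|b_i-\sqrt{\vartheta_i}|$ is at most $2|\sqrt{N_i}-\sqrt{\vartheta_i}|$. It vanishes unless $|\sqrt{N_i}-\sqrt{\vartheta_i}|\ge\Lambda/4$, and in particular it vanishes for symbols of mass zero. A binomial variable $Z$ with mean $\theta\ge1$ satisfies
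$$\mathbb E(\sqrt Z-\sqrt\theta)^4\le\mathbb E(Z-\theta)^4/\theta^2\le4.$$
Thus $\mathbb E|b-\sqrt\vartheta|_2^2\lesssim d/\Lambda^2$. Let $\vartheta'$ be a conditionally independent copy of $\vartheta$ given $(N,s)$. The map $y\mapsto(\sqrt a-\sqrt y)^2$ is convex, so
$$\mathbb E\big|\sqrt\vartheta-\sqrt{\theta^*}\big|_2^2\le\mathbb E\big|\sqrt\vartheta-\sqrt{\vartheta'}\big|_2^2\le4\,\mathbb E\big|\sqrt\vartheta-b\big|_2^2\lesssim d/\Lambda^2.\tag{6.8}$$

Next we show that $nq$ is not close to $\vartheta$. Fix $\sigma$ and all coordinates of $s$ except $s_j$. Changing $s_j$ moves $\sqrt{\theta_j}$ by $1/2$ and $\sqrt{\theta_{d+1}}$ by at most $1/2$. The Hellinger affinity between the two laws of the sample is thus at least $(1-1/(4n))^n\ge3/4$. By Le Cam's two-point bound, any estimator of $\sqrt{\theta_j}$ has average squared error bounded below by a positive absolute constant. Summing over $j$ gives
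$$\mathbb E\big|\sqrt\vartheta-\sqrt{nq}\big|_2^2\gtrsim d.\tag{6.9}$$
The constants in (6.8) and (6.9) do not depend on $\Lambda$. If $\Lambda$ is a large enough absolute constant, the triangle inequality shows that the right-hand side of (6.7) is $\gtrsim d\gtrsim\min\{k,n^{1/3}\}$. ∎

*Proof of Corollary 5.2.* Take $\eta=1/2$ and $A=\mathcal C$ in (5.1). Let $B$ be the uniform mixture of the measures $B_{\mathcal C}$. Then $P_p(\pi)\le\exp(2C_{1/2}n^{1/3})B(\pi)$ for all $p$ and $\pi$. ∎

*Proof of Corollary 5.3.* Say that $p'\in\mathcal P$ *fits* the class $\mathcal C$ if
$$B_{\mathcal C}\big(\mathrm d(T,F(p'))\le\varepsilon\big)>1/2.$$
If two distributions fit the same class, the corresponding events intersect, so their values of $F$ are within $2\varepsilon$ of each other. If $p'$ does not fit $\mathcal C$, apply (5.1) to the subset of $\mathcal C$ on which $\mathrm d(T,F(p'))>\varepsilon$. This gives
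$$P_{p'}(\pi)\le2\delta^{1-\eta}\exp(C_\eta n^{1/3})\,B_{\mathcal C}(\pi),\qquad\pi\in\mathcal C.\tag{6.10}$$
Suppose that $\pi\in\mathcal C$ and $\mathrm d(F(\hat p),F(p))>2\varepsilon$. Then at least one of $p$ and $\hat p$ does not fit $\mathcal C$. Since $P_p(\pi)\le\beta^{-1}P_{\hat p}(\pi)$, in either case $P_p(\pi)$ is at most $\beta^{-1}$ times the right-hand side of (6.10). Summing over these patterns and over the classes completes the proof. ∎
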